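\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\cS{\mathcal{S}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}

\title{Multidimensional Hamiltonian difference operators of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, in every order and every lattice dimension, the scalar local Hamiltonian difference operators whose shifts are not all parallel: they are the operators $f(u)K(\cS)\circ f(u)$ with $K$ constant. This rules out the exceptional operators whose existence was left open by Yang and Casati. The result is a special case of a theorem for any number of components: a Hamiltonian operator whose Newton polytope has dimension at least two, and whose vertex coefficients are invertible, is constant in suitable local coordinates. We add a formal Darboux theorem that allows singular vertex coefficients. Finally, we determine the essentially multidimensional scalar bi-Hamiltonian pairs and show that the equations they produce are linearizable.
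\end{abstract}

\section{Introduction}

A differential-difference equation describes the evolution in continuous time of a field $u_n=(u^1_n,\dots,u^\ell_n)$ defined at the sites $n$ of a lattice $\Z^D$. Write $u=u_0$ and let $\cS^k$ be the shift $u_n\mapsto u_{n+k}$. The equation is \emph{Hamiltonian} if it can be written as
\[
\partial_tu=P\,\frac{\delta H}{\delta u},\qquad P=\sum_{k\in\Z^D}P_k\cS^k,
\]
where the finite sum $P$ defines a Poisson bracket on local functionals. For instance, the Volterra lattice $\partial_tu=u(u_1-u_{-1})$ has two compatible Hamiltonian operators,
\begin{equation}\label{eq:volterra}
u(\cS-\cS^{-1})\circ u\qquad\text{and}\qquad B-B^*,\quad B=uu_1u_2\,\cS^2+uu_1(u+u_1)\,\cS .
\end{equation}
The first is constant in the coordinate $\log u$. The second is not constant in any coordinate, because its leading coefficient depends on the intermediate variable $u_1$. The integrability of the equation follows from this pair by Magri's scheme \cite{Ma,DKVW}. It is therefore natural to ask whether operators of the second kind have analogues in several lattice dimensions.

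\paragraph{Hamiltonian operators and Poisson vertex algebras.}
The variational calculus on a lattice is due to Kupershmidt \cite{Ku}. For $D=1$, De Sole, Kac, Valeri and Wakimoto \cite{DKVW,DKVW2} described Hamiltonian operators in terms of multiplicative Poisson vertex algebras (PVAs) and listed the scalar ones up to order five. Their list contains the operators of \emph{general type} $f(u)K(\cS)\circ f(u)$, with $K$ constant, together with a complementary series and several exceptional families; see also \cite{Pa}. First-order matrix operators with invertible leading coefficient were related to Poisson--Lie groups by Dubrovin \cite{Du}; proofs and further classifications can be found in \cite{CV,DGV}.

Yang and Casati \cite{YC} extended multiplicative PVAs to $D$ commuting shifts. For $D=2$ they classified, with the help of computer algebra, the scalar operators built from $\cS_\alpha^{\pm1}$ and $(\cS_\alpha\cS_\beta)^{\pm1}$, and the compatible pairs of such operators. They found that only the general type can involve two independent directions. They anticipated the same answer in order $(-2,2)$ for $D>2$, and left open whether complementary or exceptional operators appear in higher order.

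\paragraph{Main results and organization of the paper.}
We call an operator \emph{essentially multidimensional} if the vectors $k$ with $P_k\ne0$ do not lie on a line. The convex hull of these vectors is its Newton polytope. We prove the following results, with no bound on the order or on $D$.
\begin{enumerate}
\item Every essentially multidimensional scalar Hamiltonian operator is of general type. Every other scalar Hamiltonian operator is a one-dimensional one, placed along a line of the lattice (Theorem~\ref{thm:scalar}). This answers the question of \cite{YC}.
\item For any $\ell$, an essentially multidimensional operator with invertible coefficients at the vertices of its Newton polytope is Hamiltonian if and only if it equals $G(u)K(\cS)\circ G(u)^\top$, where $K$ is constant and the columns of $G$ are commuting vector fields (Theorems~\ref{thm:main} and~\ref{thm:explicit}).
\item Two nonzero scalar Hamiltonian operators whose shifts, taken together, are not all parallel are compatible if and only if both are of general type with the same $f$ (Theorem~\ref{thm:pairs}). If they are not proportional, every equation that is Hamiltonian for both is linear in a suitable coordinate (Proposition~\ref{prop:linear}).
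\end{enumerate}
The second result has no counterpart for $D=1$, where nonabelian Lie groups occur \cite{Du}. It also contrasts with the continuous theory, where a multidimensional bracket of hydrodynamic type with nondegenerate metrics need not be reducible to constant form \cite{DN,Mo}.

Section~2 rewrites the PVA-Jacobi identity in a covariant form on the lattice. Section~3 contains the classification, followed by a formal Darboux theorem that allows singular vertex coefficients (Proposition~\ref{prop:formal}). Section~4 deals with bi-Hamiltonian pairs. A cohomological computation is deferred to the Appendix.

\section{Multidimensional multiplicative PVAs}

\subsection{Definitions}
An \emph{algebra of difference functions} is a commutative unital algebra $\A$ containing the polynomials in $u^i_n$, where $1\le i\le\ell$ and $n\in\Z^D$. It carries commuting derivations $\partial_{n,i}$ extending $\partial/\partial u^i_n$, and an action of $\Z^D$ by automorphisms $\cS^k$ such that
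\[
\cS^ku^i_n=u^i_{n+k},\qquad \cS^k\partial_{n,i}=\partial_{n+k,i}\cS^k .
\]
We say that $h\in\A$ \emph{depends on} $u_n$ if $\partial_{n,i}h\neq0$ for some $i$. Each element is required to depend on finitely many $u_n$. We write $\cS_\alpha=\cS^{E_\alpha}$ for the shift along the $\alpha$-th unit vector. Repeated component indices are summed.

The basic example is the field $\A_\Omega$ of meromorphic functions of finitely many $u_n$, each ranging over a fixed connected open set $\Omega\subset\C^\ell$. It contains all difference polynomials and rational functions.

Let $P=\sum_kP_k\cS^k$ be a finite sum with $P_k\in\mathrm{Mat}_{\ell\times\ell}(\A)$, and put
\[
\pi_{ab}=\cS^a(P_{b-a}),\qquad a,b\in\Z^D .
\]
The operator is skew-adjoint exactly when $\pi_{ba}=-\pi_{ab}^\top$, and we always assume this. It defines a $\lambda$-bracket by the master formula
\begin{equation}\label{eq:master}
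\{f_\lambda g\}=\sum_{b,k,m}(\partial_{b,j}g)\,(\lambda\cS)^b\circ P^{ji}_k\,(\lambda\cS)^{k-m}\,\partial_{m,i}f,
\qquad\lambda=(\lambda_1,\dots,\lambda_D).
\end{equation}
The operator $P$ is \emph{Hamiltonian} if this bracket makes $\A$ a multiplicative PVA. By \cite[Theorem~1]{YC}, this holds if and only if
\begin{equation}\label{eq:PVAJ}
\{u^i{}_\lambda\{u^j{}_\mu u^r\}\}-\{u^j{}_\mu\{u^i{}_\lambda u^r\}\}-\{\{u^i{}_\lambda u^j\}_{\lambda\mu}u^r\}=0
\qquad\text{for all }i,j,r.
\end{equation}

\begin{definition}
The \emph{support} of $P\neq0$ is $\Sigma=\{k:P_k\neq0\}$, and its \emph{Newton polytope} $\Delta\subset\R^D$ is the convex hull of $\Sigma$. The operator is \emph{essentially multidimensional} if $\dim\Delta\ge2$. It is \emph{nondegenerate} if $P_N$ is invertible over $\A$ for every vertex $N$ of $\Delta$.
\end{definition}

Skew-adjointness gives $\Sigma=-\Sigma$, so the origin lies in the relative interior of $\Delta$. Faces and boundary points of $\Delta$ are understood inside its linear span. Over a field, every nonzero scalar operator is nondegenerate.

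\subsection{A covariant form of the Jacobi identity}
A \emph{symmetric connection} is a family of elements $\Gamma^i_{st}=\Gamma^i_{ts}\in\A$ depending on $u_0$ only. We put $\Gamma(u_n)=\cS^n\Gamma$ and define
\[
\nabla_{n,s}\pi^{ij}_{bc}=\partial_{n,s}\pi^{ij}_{bc}+\delta_{nb}\,\Gamma^i_{st}(u_n)\,\pi^{tj}_{bc}+\delta_{nc}\,\Gamma^j_{st}(u_n)\,\pi^{it}_{bc}.
\]
We write $\nabla_n\pi_{bc}$ for the array of these elements, and say that $P$ is \emph{parallel} if all the arrays $\nabla_n\pi_{bc}$ vanish. The connection is \emph{flat} if the matrices $\Gamma_s=(\Gamma^i_{st})_{i,t}$ satisfy $\partial_{0,r}\Gamma_s-\partial_{0,s}\Gamma_r+[\Gamma_r,\Gamma_s]=0$.

\begin{proposition}\label{prop:jacobi}
Fix any symmetric connection, for instance $\Gamma=0$. Then $P$ is Hamiltonian if and only if
\begin{equation}\label{eq:J}
\sum_n\pi^{is}_{an}\nabla_{n,s}\pi^{jr}_{bc}+\sum_n\pi^{js}_{bn}\nabla_{n,s}\pi^{ri}_{ca}+\sum_n\pi^{rs}_{cn}\nabla_{n,s}\pi^{ij}_{ab}=0
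\end{equation}
for all sites $a,b,c$ and all $i,j,r$.
\end{proposition}
\begin{proof}
As in the one-dimensional case \cite{DKVW2}, introduce the lattice bracket $\{f,g\}=\sum_{a,b}(\partial_{a,i}f)\,\pi^{ij}_{ab}\,\partial_{b,j}g$. Formula \eqref{eq:master} then reads $\{f_\lambda g\}=-\sum_n\{\cS^nf,g\}\lambda^n$. Hence the coefficient of $\lambda^a\mu^b$ in \eqref{eq:PVAJ} is the Jacobiator of $u^i_a,u^j_b,u^r_0$ for the lattice bracket. This is the left side of \eqref{eq:J} with $c=0$ and $\Gamma=0$, and the other values of $c$ follow by shifting.

For general $\Gamma$, the additional terms with upper index $j$ on $\Gamma$ are
\[
\Gamma^j_{st}(u_b)\left(\pi^{is}_{ab}\pi^{tr}_{bc}-\pi^{it}_{ab}\pi^{sr}_{bc}\right)=0 .
\]
The remaining ones cancel in the same way, by cyclic symmetry.
\end{proof}

We shall repeatedly use the following observation.
\begin{itemize}
\item[$(*)$] The array $\pi^{is}_{an}\nabla_{n,s}\pi^{jr}_{bc}$, indexed by $i,j,r$, vanishes if $n-a\notin\Sigma$ or if $\nabla_n\pi_{bc}=0$. For nondegenerate $P$, it does not vanish if $n-a$ is a vertex of $\Delta$ and $\nabla_n\pi_{bc}\ne0$.
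\end{itemize}

\section{Multidimensional difference operators}

\subsection{Nondegenerate operators}

\begin{theorem}\label{thm:main}
Let $P$ be a nondegenerate, essentially multidimensional, skew-adjoint operator over any algebra of difference functions. Then $P$ is Hamiltonian if and only if it is parallel for a symmetric connection. This connection is unique and flat.
\end{theorem}

The proof has three steps. The first locates the variables on which a coefficient can depend. It sharpens the extremal arguments in the proof of \cite[Theorem~2.5]{DKVW} and in \cite[Lemmas~1 and~2]{YC}.

\begin{lemma}\label{lem:segment}
If $P$ is Hamiltonian and nondegenerate, then $\pi_{bc}$ depends only on the $u_n$ with $n$ on the line segment $[b,c]$.
\end{lemma}
\begin{proof}
Suppose that $\pi_{bc}$ depends on $u_{n_0}$ with $n_0\notin[b,c]$. There is a linear form $\phi\colon\R^D\to\R$ with $\phi(n_0)>\max(\phi(b),\phi(c))$. After a small perturbation, $\phi$ is injective on $\Z^D$. Replace $n_0$ by the site maximizing $\phi$ among those on which $\pi_{bc}$ depends. Let $N$ be the vertex of $\Delta$ maximizing $\phi$, and consider \eqref{eq:J} with $\Gamma=0$ and $a=n_0+N$.

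Both $\phi(a-b)$ and $\phi(a-c)$ exceed $\phi(N)$, so $\pi_{ab}=\pi_{ca}=0$ and only the first sum remains. In that sum, $\pi_{an}\neq0$ forces $\phi(n)\ge\phi(n_0)$. Thus only $n=n_0$ contributes, and this term is nonzero by $(*)$. This contradicts \eqref{eq:J}.
\end{proof}

The second step constructs the connection. That the leading coefficient yields two commuting frames is Dubrovin's observation in dimension one \cite{Du,DGV}. What is new here is that the frames attached to different vertices can be compared.

\begin{lemma}\label{lem:connection}
If $P$ is Hamiltonian, nondegenerate and essentially multidimensional, there is a symmetric connection such that $\nabla_0\pi_{m0}=0$ for every $m\in\Sigma$ on the boundary of $\Delta$.
\end{lemma}
\begin{proof}
Write $\partial_s=\partial_{0,s}$. For each vertex $N$ the matrix $\pi_{N0}$ is invertible, so we can define elements $\Gamma[N]^j_{st}$ by
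\begin{equation}\label{eq:defGamma}
\partial_s\pi^{ij}_{N0}+\Gamma[N]^j_{st}\,\pi^{it}_{N0}=0 .
\end{equation}
By Lemma~\ref{lem:segment}, they depend only on the sites in $[0,N]$.

Let a vertex $N$ and a point $m\in\Sigma$ lie on a common proper face of $\Delta$. Choose a linear form $\phi$ with $|\phi|\le1$ on $\Delta$ and $\phi(N)=\phi(m)=1$. Consider \eqref{eq:J} with $\Gamma=0$ and $(a,b,c)=(-N,0,m)$. Since $\phi(c-a)=2$, we have $\pi_{ca}=0$. A nonzero term of the first sum requires $n\in[0,m]$ and $\phi(n+N)\le1$, hence $n=0$. Likewise, only $n=0$ contributes to the third sum. Therefore
\[
\pi^{is}_{-N,0}\,\partial_s\pi^{rj}_{m0}=\pi^{rs}_{m0}\,\partial_s\pi^{ij}_{-N,0}.
\]
Substituting \eqref{eq:defGamma} for the vertex $-N$ and cancelling the invertible matrix $\pi_{-N,0}$, we obtain
\begin{equation}\label{eq:face}
\partial_s\pi^{rj}_{m0}+\Gamma[-N]^j_{ts}\,\pi^{rt}_{m0}=0 .
\end{equation}
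When $m=M$ is a vertex, comparison with \eqref{eq:defGamma} gives
\begin{equation}\label{eq:opposite}
\Gamma[M]^j_{st}=\Gamma[-N]^j_{ts}.
\end{equation}

Identity \eqref{eq:opposite} holds for $M=N$. Since $\dim\Delta\ge2$, edges are proper faces, so it also holds when $M$ and $N$ are joined by an edge. Adjacent vertices thus have the same $\Gamma[\,\cdot\,]$. The edge graph of a polytope is connected, so $\Gamma[N]=\Gamma$ does not depend on $N$.

Now \eqref{eq:opposite} says that $\Gamma$ is symmetric. Moreover, $\Gamma$ depends only on the sites in $[0,N]\cap[-N,0]=\{0\}$. Finally, every boundary point $m\in\Sigma$ shares a proper face with some vertex, and \eqref{eq:face} is then the equation $\nabla_0\pi_{m0}=0$.
\end{proof}

The third step is the heart of the proof. If $P$ were not parallel, the Jacobi identity would force a facet of $\Delta$ to be no wider than a strictly smaller copy of itself.

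\begin{lemma}\label{lem:parallel}
The operator $P$ is parallel for the connection of Lemma~\ref{lem:connection}.
\end{lemma}
\begin{proof}
Let $T=\{(p,q):\nabla_0\pi_{pq}\ne0\}$. By shift invariance, $\nabla_n\pi_{bc}\ne0$ if and only if $(b-n,c-n)\in T$. By skew-adjointness, $T$ is invariant under $(p,q)\mapsto(q,p)$. Suppose that $T\ne\emptyset$.

\smallskip\noindent\emph{A strict bound.}
Let $\|\cdot\|$ be the norm with unit ball $\Delta$ on the span of $\Delta$. If $(p,q)\in T$, then $q-p\in\Sigma$, and $0\in[p,q]$ by Lemma~\ref{lem:segment}. Hence
\[
\|p\|+\|q\|=\|q-p\|\le1 ,
\]
and in particular $T$ is finite. If $\|q\|=1$, then $p=0$ and $q$ is a boundary point of $\Delta$ lying in $\Sigma$, which contradicts Lemma~\ref{lem:connection}. Therefore
\[
\rho:=\max_{(p,q)\in T}\|q\|=\max_{(p,q)\in T}\|p\|<1 .
\]
The norm is the maximum of the linear forms that define the facets of $\Delta$. So we can choose a facet $F=\Delta\cap\{\phi=1\}$, with $|\phi|\le\|\cdot\|$, such that
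\[
T_1=\{(p,q)\in T:\phi(q)=\rho\}
\]
is nonempty. Note that $q\in\rho F$ whenever $(p,q)\in T_1$. We also introduce the finite sets
\[
T_2=\{(b,n):\nabla_n\pi_{0b}\neq0,\ \phi(n)=\rho\},\qquad \Sigma_F=\Sigma\cap F .
\]

\smallskip\noindent\emph{Reduction to two sums.}
Consider \eqref{eq:J} for $a=0$ and sites $b,c$ in the span of $\Delta$ with $\phi(c)=1+\rho$.

A nonzero term of the second sum would require $(c-n,-n)\in T$. This gives $\phi(c)\le2\rho<1+\rho$, so the second sum vanishes.

A nonzero term of the first sum requires $n\in\Sigma$ and $(b-n,c-n)\in T$. Then $\phi(n)\le1$ and $\phi(c-n)\le\rho$, and both must be equalities. The terms that can be nonzero are therefore indexed by the decompositions of $(b,c)$ in the sum of sets
\[
U_1=\{(n,n):n\in\Sigma_F\}+T_1 .
\]

A nonzero term of the third sum requires $m:=c-n\in\Sigma$ and $(-n,b-n)\in T$. Then $\phi(m)\le1$ and $\phi(n)\le\rho$, again with equality. The terms that can be nonzero are indexed by the decompositions of $(b,c)$ in
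\[
U_2=\{(0,m):m\in\Sigma_F\}+T_2 .
\]
Every point $(b,c)$ of $U_1\cup U_2$ satisfies $\phi(c)=1+\rho$.

\smallskip\noindent\emph{Comparison of extreme terms.}
Choose a linear form $\psi$ that is injective on $\Z^D$. Let $N_+$ and $N_-$ be the points of $\Sigma_F$ where $\psi$ is largest and smallest. They are vertices of $\Delta$, and they are distinct because $\dim F\ge1$.

Order the pairs $(b,c)$ lexicographically by $(\psi(b),\pm\psi(c))$, and write $\max_\pm$ for the maximum in each of these two orders. Both are total orders invariant under translation. Hence the maximum of a sum of two finite sets has exactly one decomposition, namely as the sum of the two maxima. We have
\[
\max\nolimits_\pm\{(n,n):n\in\Sigma_F\}=(N_+,N_+),\qquad
\max\nolimits_\pm\{(0,m):m\in\Sigma_F\}=(0,N_\pm).
\]
At $(b,c)=\max_\pm U_1$, the first sum thus reduces to a single term, which is nonzero by $(*)$. The third sum is then nonzero too, so $\max_\pm U_1\in U_2$. In particular, $T_2\neq\emptyset$. The same argument for the third sum gives $\max_\pm U_2\in U_1$. Consequently $\max_\pm U_1=\max_\pm U_2$.

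Write $(p_\pm,q_\pm)=\max_\pm T_1$ and $(b_\pm,n_\pm)=\max_\pm T_2$. Comparing second components, we find
\[
N_++q_+=N_++n_+,\qquad N_++q_-=N_-+n_- .
\]
By the definition of the two orders, $b_+=b_-$ and $\psi(n_+)\ge\psi(n_-)$. Subtracting the two equations gives
\[
\psi(q_+-q_-)\ge\psi(N_+-N_-)>0 .
\]
On the other hand, $q_\pm\in\rho F$ implies $\psi(q_+-q_-)\le\rho\,\psi(N_+-N_-)$. This contradicts $\rho<1$, so $T$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A parallel operator is Hamiltonian by Proposition~\ref{prop:jacobi}. The converse is Lemma~\ref{lem:parallel}. If $P$ is parallel and $N$ is a vertex, then
\begin{equation}\label{eq:PN}
\partial_{0,s}P_N=-\Gamma_sP_N .
\end{equation}
Since $P_N$ is invertible, this equation determines $\Gamma$, and the identity $[\partial_{0,r},\partial_{0,s}]P_N=0$ shows that $\Gamma$ is flat.
\end{proof}

For meromorphic coefficients the theorem takes an explicit form.

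\begin{theorem}\label{thm:explicit}
A nondegenerate, essentially multidimensional, skew-adjoint operator over $\A_\Omega$ is Hamiltonian if and only if
\begin{equation}\label{eq:GKG}
P=G(u)\,K(\cS)\circ G(u)^\top,
\end{equation}
where $K$ is skew-adjoint with constant coefficients, and $G$ is a meromorphic matrix on $\Omega$ with $\det G\not\equiv0$ whose columns are commuting vector fields. The pair $(G,K)$ is unique up to $(G,K)\mapsto(GA^{-1},AKA^\top)$ with $A\in GL_\ell(\C)$. If $P$ has polynomial coefficients, then $G$ is polynomial.
\end{theorem}
\begin{proof}
Let $G$ be any invertible matrix depending on $u$ only, and put $\Gamma_s=-(\partial_{0,s}G)G^{-1}$. The columns $G_\alpha$ of $G$ satisfy
\[
[G_\alpha,G_\beta]^j=-\Gamma^j_{st}\left(G^s_\alpha G^t_\beta-G^s_\beta G^t_\alpha\right),
\]
so they commute if and only if $\Gamma$ is symmetric. Moreover, the Leibniz rule gives
\[
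\partial_{n,s}\left(G(u_b)^{-1}\pi_{bc}\,G(u_c)^{-\top}\right)=G(u_b)^{-1}\left(\nabla_{n,s}\pi_{bc}\right)G(u_c)^{-\top}.
\]
Thus $P$ is parallel for $\Gamma$ if and only if it has the form \eqref{eq:GKG} with $K$ constant. By Proposition~\ref{prop:jacobi}, every operator \eqref{eq:GKG} with commuting columns is Hamiltonian.

Conversely, let $P$ be Hamiltonian, let $\Gamma$ be the connection of Theorem~\ref{thm:main}, and let $N$ be a vertex. Since $P$ is parallel, $P_N=P_N(u,u_N)$ depends on no other site. Choose a point $(u^*,w)\in\Omega^2$ where $P_N$ is holomorphic and invertible, and put $G(u)=P_N(u,w)$. This matrix is polynomial if $P_N$ is. By \eqref{eq:PN} we have $\Gamma_s=-(\partial_{0,s}G)G^{-1}$, and the first paragraph yields \eqref{eq:GKG}. Finally, $\Gamma$ is unique and determines $G$ up to a constant right factor.
\end{proof}

Near any point where $G$ is holomorphic and invertible, there are coordinates $v$ with $G=\partial u/\partial v$. In these coordinates $P$ is the constant operator $K$.

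\begin{remark}
Neither hypothesis can be dropped. The second operator in \eqref{eq:volterra}, written along $E_1$, is nondegenerate over $\A_\Omega$ and has $\dim\Delta=1$. It is not parallel for any connection, because $P_{2E_1}$ depends on $u_{E_1}$. Its direct sum with $\cS_1^2+\cS_2-\cS_2^{-1}-\cS_1^{-2}$, acting on a second component, is Hamiltonian and still not parallel. The Newton polytope of this sum is the rhombus with vertices $\pm2E_1,\pm E_2$, and invertibility fails only at $\pm E_2$.
\end{remark}

\subsection{Scalar operators}

\begin{theorem}\label{thm:scalar}
Let $\ell=1$, let $D$ be arbitrary, and let $P\neq0$ be a skew-adjoint operator of any order over $\A_\Omega$.
\begin{enumerate}
\item[(a)] If $\Sigma$ does not lie on a line, then $P$ is Hamiltonian if and only if
\begin{equation}\label{eq:general}
P=f(u)\Big(\sum_kc_k\big(\cS^k-\cS^{-k}\big)\Big)\circ f(u)
\end{equation}
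for a function $f$ of one variable and constants $c_k$.
\item[(b)] If $\Sigma\subset\Z e$ for a primitive vector $e$, then $P$ is Hamiltonian if and only if its coefficients depend only on the variables $u_{je}$, $j\in\Z$, and it is a one-dimensional Hamiltonian operator in these variables for the shift $\cS^e$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\A_\Omega$ is a field, $P$ is nondegenerate. Part (a) is therefore the case $\ell=1$ of Theorem~\ref{thm:explicit}.

In case (b), Lemma~\ref{lem:segment} shows that the condition on the variables is necessary. Under that condition, a term $\pi_{an}\partial_n\pi_{bc}$ vanishes unless $a,b,c,n$ lie in one coset of $\Z e$. Hence the equations \eqref{eq:J} with $\Gamma=0$ are exactly the shifts of the one-dimensional Jacobi identities.
\end{proof}

Together with \cite[Theorem~2.5]{DKVW}, this recovers Propositions~2 and~3 of \cite{YC}, and it proves the form anticipated there for $D>2$. More generally, the one-dimensional list of \cite{DKVW} makes part (b) explicit for every $D$ whenever $\Sigma\subset[-5,5]^D$. Part (a) is explicit in all orders.

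\begin{remark}
Meromorphy is used only to produce the function $f$. If $\A$ is any scalar algebra of difference functions without zero divisors, Theorem~\ref{thm:main} applies over its field of fractions. It says that an essentially multidimensional $P$ is Hamiltonian if and only if
\[
\partial_nP_k=(\delta_{n0}+\delta_{nk})\,\gamma(u_n)\,P_k\qquad\text{for all }n,k,
\]
for some $\gamma$ depending on $u$ only. This is the differential form of \eqref{eq:general}, with $\gamma=f'/f$.
\end{remark}

\subsection{Degenerate operators}
For $\ell>1$ the vertex coefficients may be singular. In that case we can still obtain a constant normal form near a constant field, provided that we allow formal Miura transformations and exclude one-dimensional factors of the symbol.

Consider a series $P=K+P^{(1)}+P^{(2)}+\cdots$ of skew-adjoint local operators, where $K$ is constant and the coefficients of $P^{(d)}$ are homogeneous difference polynomials of degree $d$. We call it Hamiltonian if the Jacobi identity holds in each degree. The Taylor expansion at $u=0$ of a Hamiltonian operator holomorphic there is an example.

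\begin{proposition}\label{prop:formal}
Let $D\ge2$ and let $P$ be a Hamiltonian series. Assume that the Laurent polynomial $\det K(z)$ is not divisible by any binomial $z^m-c$ with $0\ne m\in\Z^D$ and $c\in\C^*$. Then $P$ is taken to $K$ by a formal transformation $u\mapsto u+W^{(2)}+W^{(3)}+\cdots$, where the components of $W^{(d)}$ are homogeneous difference polynomials of degree $d$.
\end{proposition}

The hypothesis implies $\det K\ne0$. It holds, for example, for
\[
K=\begin{pmatrix}0&1+\cS_1+\cS_2\\-1-\cS_1^{-1}-\cS_2^{-1}&0\end{pmatrix},
\]
although all six vertex coefficients of this operator are singular. The proof is given in Appendix~\ref{app}.

\section{Bi-Hamiltonian pairs}
In this section $\ell=1$ and $\A=\A_\Omega$. Hamiltonian operators $P$ and $Q$ are \emph{compatible} if $P+\eta Q$ is Hamiltonian for every constant $\eta$. By Theorem~\ref{thm:scalar}(b), compatibility is a one-dimensional problem when both supports lie on the same line. The next theorem settles all the other cases. It extends the multidimensional part of \cite[Section~4]{YC} to every order and dimension.

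\begin{theorem}\label{thm:pairs}
Let $P$ and $Q$ be nonzero scalar Hamiltonian operators such that the union of their supports does not lie on a line. They are compatible if and only if
\begin{equation}\label{eq:pair}
P=f(u)K(\cS)\circ f(u),\qquad Q=f(u)L(\cS)\circ f(u)
\end{equation}
with the same function $f$ and constant skew-adjoint operators $K$ and $L$.
\end{theorem}
\begin{proof}
Every linear combination of the operators \eqref{eq:pair} is of general type, so the condition is sufficient.

Conversely, let $P$ and $Q$ be compatible. For all but finitely many $\eta$, the support of $P+\eta Q$ is the union of the two supports. Choose three distinct such values $\eta_1,\eta_2,\eta_3$. By Theorem~\ref{thm:scalar}(a), each $P+\eta_iQ$ is of general type, with some function $f_i$.

The third of these operators is a linear combination of the first two, with both coefficients nonzero. Taking the coefficient of $\cS^k$ for some $k$ in the common support, and writing $x=u$ and $y=u_k$, we obtain
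\[
f_3(x)f_3(y)=\alpha f_1(x)f_1(y)+\beta f_2(x)f_2(y),\qquad\alpha\beta\neq0 .
\]
If $f_1$ and $f_2$ were linearly independent, there would be two generic values of $y$ at which the vectors $(f_1(y),f_2(y))$ are independent. The two resulting equations would express both $f_1$ and $f_2$ as multiples of $f_3$, which is absurd. So we may take $f_1=f_2=f$. Since $P$ and $Q$ are linear combinations of $P+\eta_1Q$ and $P+\eta_2Q$, they have the form \eqref{eq:pair}.
\end{proof}

It was noticed in \cite{YC} that the multidimensional pairs found there cannot start a Lenard--Magri scheme from a Casimir. In fact, no choice of local Hamiltonians leads to a genuinely nonlinear equation.

\begin{proposition}\label{prop:linear}
Let $P$ and $Q$ be a compatible pair as in Theorem~\ref{thm:pairs}, and assume that they are not proportional. If
\[
\partial_tu=P\frac{\delta H_1}{\delta u}=Q\frac{\delta H_2}{\delta u}
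\]
for local functionals $H_1$ and $H_2$, then in the local coordinate $v=\int du/f(u)$ this equation is linear with constant coefficients.
\end{proposition}
\begin{proof}
In the coordinate $v$ the equation reads $\partial_tv=Kg=Lh$, where $g=\delta H_1/\delta v$ and $h=\delta H_2/\delta v$. The matrices
\[
A_{mn}=\frac{\partial(\cS^mg)}{\partial v_n},\qquad B_{mn}=\frac{\partial(\cS^mh)}{\partial v_n}
\]
are banded. They are also symmetric, being the Hessians of the formal sums of all shifts of the two densities.

Regard $K$ and $L$ as the skew-symmetric banded matrices $(K_{n-m})$ and $(L_{n-m})$. Differentiating $Kg=Lh$ and its shifts gives $KA=LB$, and transposing gives $AK=BL$. Hence
\[
KAL=LBL=LAK .
\]
Fix a site $r$. The matrix $\partial A/\partial v_r$ satisfies the same equation and has finitely many nonzero entries. Its generating function $R(x,y)=\sum_{m,n}(\partial A_{mn}/\partial v_r)\,x^{-m}y^n$ is therefore a Laurent polynomial satisfying
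\[
\big(K(x)L(y)-L(x)K(y)\big)R(x,y)=0 .
\]
The first factor is nonzero because $K$ and $L$ are not proportional. Hence $R=0$ for every $r$, so $A$ is constant and $g$ is affine in the variables $v_n$. A scalar skew-adjoint constant operator annihilates constants, so $Kg$ is linear.
\end{proof}

\section{Conclusive remarks}
Among scalar local Hamiltonian operators, the complementary and exceptional types occur only along a single line of the lattice. As soon as two independent shifts are present, the operator is of general type, and so is every operator compatible with it. For nondegenerate matrix operators, a second direction likewise forces the connection to be symmetric and the whole operator to be parallel. A nonlinearizable scalar equation therefore cannot have an essentially multidimensional pencil of local Hamiltonian structures. Nonlocal operators, or several components, are needed.

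We have not addressed the one-dimensional classification to which Theorem~\ref{thm:scalar}(b) reduces. For degenerate matrix operators, Proposition~\ref{prop:formal} is only a formal statement, and we make no claim about the convergence or finite range of the transformation. It would be interesting to classify the matrix operators whose determinant has binomial factors in several directions, and to extend the polytope argument to rational operators.

\appendix
\section{Proof of Proposition~\ref{prop:formal}}\label{app}
We follow the usual cohomological approach to Darboux theorems \cite{Ge}. It was applied to one-dimensional scalar difference operators in \cite{CW}, and to multidimensional differential operators in \cite{CCS}.

Let $\hat\A$ be the free graded-commutative algebra on even variables $u^i_n$ and odd variables $\theta_{i,n}$. Let $\hat\F^p_d$ be its component of degree $p$ in $\theta$ and $d$ in $u$, taken modulo the images of the operators $\cS_\alpha-1$. For $p+d>0$, summing over all shifts and reading $\theta_{i,n}$ as $\partial_{n,i}$ identifies $\hat\F^p_d$ with the shift-invariant local $p$-vector fields with coefficients of degree $d$. In terms of the Schouten bracket, the Jacobi identity is $[P,P]=0$. Up to sign, $[K,\cdot\,]\colon\hat\F^p_d\to\hat\F^{p+1}_{d-1}$ is induced by the odd derivation
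\[
d_Ku^i_n=\sum_kK^{ij}_k\theta_{j,n+k},\qquad d_K\theta_{i,n}=0 .
\]

\begin{lemma}\label{lem:exact}
Under the hypothesis of Proposition~\ref{prop:formal}, the complex $(\hat\F,d_K)$ is exact at $\hat\F^p_d$ whenever $d\ge1$ and $p+d\ge3$.
\end{lemma}
\begin{proof}
Put $r=p+d$, $R=\C[z_1^{\pm1},\dots,z_D^{\pm1}]$ and $\chi=\det K$. The linear spans of the $u$'s and of the $\theta$'s form a complex $C=(R^\ell\to R^\ell)$ in degrees $0$ and $1$, with differential $K(z)^\top$. Since $\chi\ne0$, its only cohomology is the cokernel $\mathcal M$, in degree $1$.

The part of $\hat\A$ of total degree $r$ is the graded symmetric power of $C$. It is a direct summand of $C^{\otimes r}$, compatibly with the shifts; all tensor products are over $\C$. It is thus enough to prove that the quotient of $C^{\otimes r}$ by the images of the $\cS_\alpha-1$ has cohomology only in degree $r$.

Let $x_j\in(\C^*)^D$ be the variable of the $j$-th factor. The quotient is obtained by setting $x_r=w:=(x_1\cdots x_{r-1})^{-1}$. Up to a shift of degree, it is the mapping cone of $K(w)^\top$ acting on $C^{\otimes(r-1)}\otimes\C^\ell$. By the K\"unneth formula, its only possible cohomology below degree $r$ is the kernel of $K(w)^\top$ on $\mathcal M^{\otimes(r-1)}\otimes\C^\ell$. Multiplying by the adjugate matrix, we see that it suffices to show that $\chi(w)$ acts injectively on $\mathcal M^{\otimes(r-1)}$.

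The adjugate of $K^\top$ embeds $\mathcal M$ into $(R/\chi R)^\ell$. The module $R/\chi R$ has a finite filtration whose quotients are the coordinate rings of irreducible components of $\{\chi=0\}$. Hence $\mathcal M^{\otimes(r-1)}$ embeds into a module filtered by the integral domains $\C[Z_1\times\dots\times Z_{r-1}]$, where the $Z_j$ are such components. It remains to check that $\chi(w)$ does not vanish identically on any of these products.

Suppose that it does. Since $r\ge3$, the set of products $Z_1Z_2$ then lies in a hypersurface of the torus. Its closure is irreducible and contains each hypersurface $Z_1y$ with $y\in Z_2$, so all these translates coincide. The stabilizer of $Z_1$ in the torus therefore has dimension at least $D-1$, and $Z_1$ is a coset of a subtorus of codimension one. Thus $Z_1=\{z^m=c\}$ with $m$ primitive, and $z^m-c$ divides $\chi$. This contradicts the hypothesis.
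\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formal}]
Suppose that $P=K+P^{(d)}+P^{(d+1)}+\cdots$ with $d\ge1$. The component of degree $d-1$ of $[P,P]=0$ is $[K,P^{(d)}]=0$. By Lemma~\ref{lem:exact}, there is a vector field $X\in\hat\F^1_{d+1}$ with $[X,K]=-P^{(d)}$. Then $e^{\mathrm{ad}X}P$ is Hamiltonian and agrees with $K$ through degree $d$. It is the transform of $P$ under the formal flow of $X$, which differs from the identity only in degrees at least $d+1$. The composition of these flows for $d=1,2,\dots$ therefore stabilizes in each degree, and it takes $P$ to $K$.
\end{proof}

\end{document}
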